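\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\br}{br}
\newcommand{\Lie}{\mathcal L}

\title[Symbol length and index in $K_2$ modulo the characteristic]{On symbol length and index in Milnor $K_2$ modulo the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The symbol length problem for $K_2(F)/p$ is solved for fields $F$ of characteristic $p$ without extensions of degree prime to $p$: if $[F:F^p]=p^n$ with $n\geq2$, then $n-1$ symbols suffice, and this bound is optimal.
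Over an arbitrary field of characteristic $p$, the index of a class in $K_2(F)/p$ is shown to be $p^m$, where $2m$ is the rank of its differential symbol, and a purely inseparable splitting field of this degree is constructed.
\\

\noindent
\emph{Mathematics Subject Classification:} 19C30, 19D45, 16K50, 12F15.
\end{abstract}

\section{Introduction}

A classical theorem of A. A. Albert bounds the number of cyclic algebras needed to express a Brauer class in characteristic $p$: if $[F:F^p]=p^n$, then every class of exponent $p$ over $F$ is a sum of $n$ symbols (see \cite[Ch. VII]{albert}).
Examples in which $n$ symbols are needed are given in \cite[(4.2)]{cm}.
For such a field the group $k_2(F)=K_2(F)/pK_2(F)$ is not described by the Brauer group of $F$.
It is the group of logarithmic differential $2$-forms \cite{bk}, and it appears in the top layer of Kato's filtration on the Brauer group of a complete discretely valued field of characteristic $0$ with residue field $F$ \cite{kato}.
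For this reason the analogue of Albert's bound for $k_2(F)$ was sought in \cite[\S3]{bh}, for fields without extensions of degree prime to $p$.
It was shown there that one symbol suffices if $n=2$ and that three suffice if $n=3$.
The argument follows Kato's proof that logarithmic forms are sums of symbols, which spends one symbol on each of the $\binom n2$ coefficients of a $2$-form.
This symbol length problem is taken up again in \cite[\S3]{zhao}, and sums of two symbols in characteristic $2$ are studied in \cite{bcl}.

A companion question asks for the index of a class in $k_2(F)$, that is, the greatest common divisor of the degrees of its splitting fields.
In \cite[(1.4)]{ps} it was shown that the index divides $p^{n-1}$, and in \cite[(1.6)]{ps} a lower bound was obtained for sums of symbols with $p$-independent entries.
Divided powers give lower bounds for the symbol length in any characteristic (see \cite{kahn} and \cite{vial}), but in characteristic different from $p$ they do not determine the index.
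For Brauer classes the index does not determine the symbol length either, by the indecomposable algebras of \cite{art} and \cite{tignol}.

Our method comes from the decomposition of algebras with involution in characteristic $2$ by Mahmoudi and Nokhodkar \cite[\S4]{mn}, who credit its degree $4$ case to earlier work.
They start from a self-centralizing commutative subalgebra in which all squares are scalars, and take a derivation $\delta$ of it with $\delta^2=\delta$ and $\delta(u)=u$ for a generator $u$.
This derivation is inner, and the element inducing it leads to a quaternion factor.
The argument is then repeated in the centralizer of that factor.
We carry this scheme over to the extension $F/F^p$, with a logarithmic $2$-form in the role of the commutator.
A derivation $\delta$ with $\delta^p=\delta$ which preserves the form turns out to be induced by an element of $F^\times$.
This element and an eigenvector of $\delta$ form a symbol, and the rest of the class lives on the kernel of $\delta$.
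The new point is that such a derivation always exists after an extension of degree prime to $p$.

Both questions are answered below, for every prime $p$.
In (\ref{index}) we show that over an arbitrary field of characteristic $p$, a class whose differential symbol has rank $2m$ has index $p^m$ and is split by a purely inseparable extension of exponent one of that degree.
Hence divided powers do determine the index, and the bound $p^{n-1}$ drops to the optimal $p^{\lfloor n/2\rfloor}$ (see (\ref{divided}), (\ref{half})).
In (\ref{length}) we show that $n-1$ symbols suffice over the fields considered in \cite{bh}.
In (\ref{sharp}) we show that $n-1$ symbols may be needed, even if the index is prescribed to be any of $p,\dots,p^{\lfloor n/2\rfloor}$.
A version of Albert's theorem in mixed characteristic follows in (\ref{brauer}).
We do not know whether (\ref{length}) holds without the hypothesis on extensions of degree prime to $p$.

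\section{Preliminaries}

Throughout, $F$ is a field of characteristic $p>0$ and $k=F^p$.
We say that $F$ has {\it $p$-rank} $n$ if $[F:k]=p^n$.
We call $F$ {\it $p$-special} if it has no nontrivial finite extension of degree prime to $p$; equivalently, its absolute Galois group is a pro-$p$ group.
In that case $k\simeq F$ is $p$-special too.
For any $F$, the fixed field of a Sylow pro-$p$ subgroup of the absolute Galois group is called a {\it $p$-special closure} of $F$.
It is $p$-special and is a union of finite separable extensions of degree prime to $p$.
Separable algebraic extensions preserve $p$-bases.

Set $k_q(F)=K_q(F)/pK_q(F)$, where $K_q$ is Milnor $K$-theory.
Since $-1$ is a $p$th power in $F$, we have $\{a,a\}=0$ in $k_2(F)$.
The {\it symbol length} $\ell(\alpha)$ of $\alpha\in k_2(F)$ is the least number of symbols with sum $\alpha$.
An extension $M/F$ {\it splits} $\alpha$ if $\alpha_M=0$.
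The {\it index} $\ind\alpha$ is the greatest common divisor of the degrees of the finite extensions which split $\alpha$.

Let $V$ be a vector space and let $\omega\in\Lambda^2V$.
The {\it support} of $\omega$ is the image of the contraction map $V^*\to V$, and the {\it rank} $\rk\omega$ is its dimension.
The rank is an even number $2m$, and $m$ is the least number of terms $v\wedge w$ with sum $\omega$.
There is a basis $e_1,\dots,e_{2m}$ of the support with $\omega=e_1\wedge e_2+\cdots+e_{2m-1}\wedge e_{2m}$, in which $e_1$ may be any prescribed nonzero element of the support.
The rank is unchanged by injective linear maps and by extension of scalars.

Write $\Omega^q_F=\Omega^q_{F/k}$ and $\dlog x=dx/x$.
Fix an ordered $p$-basis $(b_i)$ of $F$.
The forms $\dlog b_I=\dlog b_{i_1}\wedge\cdots\wedge\dlog b_{i_q}$, $i_1<\cdots<i_q$, are a basis of $\Omega_F^q$.
For $a\in F$, let $a^{(0)}\in k$ be the constant term of $a$ in the $k$-basis of monomials $\prod b_i^{e_i}$, $0\leq e_i<p$.
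On closed forms the {\it Cartier operator} is given by
\begin{equation}\label{cartier}
\textstyle C\big(\sum a_I\dlog b_I\big)=\sum\big(a_I^{(0)}\big)^{1/p}\dlog b_I.
\end{equation}
It does not depend on the $p$-basis, and its kernel consists of the exact forms.
In degree one its inverse is the additive map
\begin{equation}\label{inverse}
\Omega_F^1\to\Omega^1_F/dF,\qquad a\dlog x\mapsto a^p\dlog x.
\end{equation}
Let $\nu_q(F)$ be the group of closed $q$-forms $\omega$ with $C\omega=\omega$.
These facts and the next theorem can be found in \cite[Ch. 9]{gs}.
The case $q=1$ of the theorem is due to Cartier, and the general case to Bloch, Gabber and Kato.

\begin{thm}{\rm\cite[(2.1)]{bk}}\label{bgk}
The map $\{x_1,\dots,x_q\}\mapsto\dlog x_1\wedge\cdots\wedge\dlog x_q$ is an isomorphism $\dlog:k_q(F)\to\nu_q(F)$.
\end{thm}

By an {\it intermediate field} we mean a field $L$ with $k\subseteq L\subseteq F$ and $[L:k]<\infty$.
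A $p$-basis of $L/k$ extends to one of $F$, so $\Omega^*_{L/k}$ is a subcomplex of $\Omega^*_F$.
An element $x\in F$ lies in $L$ if and only if $dx$ lies in the $F$-span of $dL$.
The $L$-space $\Der_kL$ is dual to $\Omega^1_{L/k}$.
For $X\in\Der_kL$, let $\iota_X$ denote contraction and let $\Lie_X=d\iota_X+\iota_Xd$ be the Lie derivative on $\Omega^*_{L/k}$.
Then
\[\Lie_{[X,Y]}=[\Lie_X,\Lie_Y],\qquad \Lie_{X^p}=\Lie_X^p,\qquad \iota_{[X,Y]}=[\Lie_X,\iota_Y].\]
We also use Jacobson's Galois theory for extensions of exponent one.

\begin{thm}{\rm\cite[Ch. IV, \S8]{jacobson}}\label{jac}
Let $L$ be an intermediate field and let $\mathcal R$ be an $L$-subspace of $\Der_kL$ which is closed under commutators and $p$th powers.
If $L^{\mathcal R}$ is the field of elements killed by $\mathcal R$, then $[L:L^{\mathcal R}]=p^{\dim_L\mathcal R}$.
\end{thm}

\section{Splitting fields of exponent one}

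In this section $F$ is an arbitrary field of characteristic $p$, possibly of infinite $p$-rank.

\begin{defi}
The {\it rank} $\rk\alpha$ of $\alpha\in k_2(F)$ is the rank of $\dlog\alpha\in\Lambda^2\Omega^1_F$.
\end{defi}

\begin{lem}{\rm(Compare \cite[(1.6)]{ps})}\label{lower}
If $\rk\alpha=2m$ and a finite extension $M/F$ splits $\alpha$, then $p^m$ divides $[M:F]$.
\end{lem}

\begin{proof}
Let $p^e$ be the inseparable degree of $M/F$ and let $N$ be the kernel of $\Omega^1_F\otimes_FM\to\Omega^1_M$.
For a separable extension this kernel is zero, and for an extension $F(\sqrt[p]b)$ it is spanned by $db$.
Writing $M/F$ as a tower of such extensions gives $\dim N\leq e$.
The form $\dlog\alpha$ vanishes in the exterior square of $(\Omega^1_F\otimes_FM)/N$, so it is a sum of $\dim N$ terms $v\wedge w$ with $v\in N$.
Thus $m\leq e$.
\end{proof}

To reach this bound we need an exact form in the support of $\dlog\alpha$.
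The difficulty is that the kernel of a closed $2$-form need not be closed under $p$th powers.
The next lemma shows that a failure of this kind itself produces an exact form.
It is close to the formula relating restricted contractions to the Cartier operator in \cite[\S2]{bezk}; we give a direct proof.

\begin{lem}\label{exact}
Let $L$ be an intermediate field and let $\omega=\sum_i\dlog x_i\wedge\dlog y_i$ with $x_i,y_i\in L^\times$.
If $X\in\Der_kL$ and $\iota_X\omega=0$, then $\iota_{X^p}\omega=db$ for some $b\in L$.
\end{lem}

\begin{proof}
Set $u_i=X(x_i)/x_i$ and $w_i=X(y_i)/y_i$.
The hypothesis reads
\begin{equation}\label{hyp}
\textstyle\sum_i(u_i\dlog y_i-w_i\dlog x_i)=0.
\end{equation}
As operators on $L$ we have $x_i^{-1}Xx_i=X+u_i$, and Jacobson's formula gives $(X+u_i)^p=X^p+u_i^p+X^{p-1}(u_i)$.
Applying this to $1$ we get $X^p(x_i)/x_i=u_i^p+X^{p-1}(u_i)$, and likewise for $y_i$.
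Hence $\iota_{X^p}\omega=\beta_1+\beta_2$, where
\begin{align*}
\beta_1&=\textstyle\sum_i\big(u_i^p\dlog y_i-w_i^p\dlog x_i\big),\\
\beta_2&=\textstyle\sum_i\big(X^{p-1}(u_i)\dlog y_i-X^{p-1}(w_i)\dlog x_i\big).
\end{align*}
Applying the map (\ref{inverse}) to (\ref{hyp}) shows that $\beta_1\in dF$.

To treat $\beta_2$, fix $i$ and drop it from the notation.
For $j\geq1$ we have $\Lie_X^j\dlog y=d(X^{j-1}w)$ and $\Lie_X^j\dlog x=d(X^{j-1}u)$.
Since $\binom{p-1}j\equiv(-1)^j \pmod p$, the Leibniz rule gives
\begin{align*}
\Lie_X^{p-1}(u\dlog y)&=X^{p-1}(u)\dlog y+\textstyle\sum_{j=0}^{p-2}(-1)^jX^j(u)\,d(X^{p-2-j}w),\\
\Lie_X^{p-1}(w\dlog x)&=X^{p-1}(w)\dlog x-\textstyle\sum_{j=0}^{p-2}(-1)^jX^{p-2-j}(w)\,d(X^ju).
\end{align*}
In the second line $j$ has been replaced by $p-2-j$, and we used $(-1)^p=-1$ in $F$.
Subtracting, the two sums combine to the exact form $d\big(\sum_j(-1)^jX^j(u)X^{p-2-j}(w)\big)$.
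So applying $\Lie_X^{p-1}$ to (\ref{hyp}) shows that $\beta_2\in dL$.

Thus $\iota_{X^p}\omega=db$ with $b\in F$.
As $db\in\Omega^1_{L/k}$, we have $b\in L$.
\end{proof}

\begin{prop}\label{support}
Let $L$ and $\omega$ be as in {\rm(\ref{exact})}.
If $\omega\neq0$, then there exists $b\in L\setminus k$ such that $db$ lies in the support of $\omega$.
\end{prop}

\begin{proof}
Set $\mathcal R=\{X\in\Der_kL:\iota_X\omega=0\}$.
This is a proper $L$-subspace of $\Der_kL$, and the support of $\omega$ in $\Omega^1_{L/k}$ is its annihilator.
As $\omega$ is closed, $\Lie_X\omega=0$ for $X\in\mathcal R$.
Hence $\iota_{[X,Y]}\omega=[\Lie_X,\iota_Y]\omega=0$ for $X,Y\in\mathcal R$, so $\mathcal R$ is closed under commutators.
There are two cases.

\noindent Case 1.
Suppose that $\mathcal R$ is closed under $p$th powers.
By (\ref{jac}) we have $L^{\mathcal R}\neq k$.
For any $b\in L^{\mathcal R}\setminus k$, the form $db$ annihilates $\mathcal R$, so it lies in the support.

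\noindent Case 2.
Suppose that $X^p\notin\mathcal R$ for some $X\in\mathcal R$.
Then $\iota_{X^p}\omega$ is a nonzero element of the support, and by (\ref{exact}) it equals $db$ with $b\in L$.
\end{proof}

\begin{thm}\label{index}
Let $F$ be a field of characteristic $p$ and let $\alpha\in k_2(F)$ have rank $2m$.
Then $\ind\alpha=p^m$.
More precisely, there exist $p$-independent elements $b_1,\dots,b_m\in F$ such that $F(\sqrt[p]{b_1},\dots,\sqrt[p]{b_m})$ splits $\alpha$.
\end{thm}

\begin{proof}
Write $\alpha=\sum_i\{x_i,y_i\}$ and let $L$ be generated over $k$ by the $x_i$ and $y_i$.
We show by induction on $m$ that $\alpha$ is split by the $p$th roots of $m$ elements of $L$.
If $m=0$, then $\alpha=0$ by (\ref{bgk}).

Let $m>0$.
By (\ref{support}) there exists $b_1\in L\setminus k$ with $db_1$ in the support of $\dlog\alpha$.
Set $F'=F(\sqrt[p]{b_1})$.
The kernel of $\Omega^1_F\otimes_FF'\to\Omega^1_{F'}$ is spanned by $db_1$.
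Taking $e_1=db_1$ in the normal form of $\dlog\alpha$, we obtain $\rk\alpha_{F'}=2m-2$.
As $F'^p=k(b_1)$, the field generated over $F'^p$ by the $x_i$ and $y_i$ is again $L$.
By induction $\alpha_{F'}$ is split by the $p$th roots of some $b_2,\dots,b_m\in L$.

The resulting splitting field has degree at most $p^m$ over $F$.
By (\ref{lower}) its degree is exactly $p^m$, so the $b_i$ are $p$-independent and $\ind\alpha=p^m$.
\end{proof}

For $\alpha=\sum_i\{x_i,y_i\}$ the {\it divided powers} of $\alpha$ are
\[\textstyle\gamma_j(\alpha)=\sum_{i_1<\cdots<i_j}\{x_{i_1},y_{i_1},\dots,x_{i_j},y_{i_j}\}\in k_{2j}(F),\qquad \gamma_0(\alpha)=1.\]

\begin{cor}\label{divided}
We have $\ind\alpha=p^m$, where $m$ is the largest integer with $\gamma_m(\alpha)\neq0$.
\end{cor}

\begin{proof}
The form $\dlog\gamma_j(\alpha)$ is the $j$th divided power of $\dlog\alpha$ in the exterior algebra.
It depends only on $\dlog\alpha$, and the normal form shows that it is nonzero if and only if $2j\leq\rk\alpha$.
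Now apply (\ref{bgk}) and (\ref{index}).
\end{proof}

\begin{cor}\label{half}
If $F$ has $p$-rank $n$, then the largest index of a class in $k_2(F)$ is $p^{\lfloor n/2\rfloor}$.
\end{cor}

\begin{proof}
Every class has rank at most $n$.
If $b_1,\dots,b_n$ is a $p$-basis, then the class $\sum_{2i\leq n}\{b_{2i-1},b_{2i}\}$ has rank $2\lfloor n/2\rfloor$.
\end{proof}

\begin{rem}
Suppose that $F$ has $p$-rank $2m=\rk\alpha$.
Then $\dlog\alpha$ is nondegenerate and defines a Poisson bracket on $F$.
With the notation of (\ref{index}), the forms $db_1,\dots,db_m$ span a Lagrangian subspace of $\Omega^1_F$.
So $k(b_1,\dots,b_m)$ is its own centralizer for this bracket.
It is the counterpart of the self-centralizing subalgebra of \cite{mn}.
\end{rem}

\section{Decomposition in terms of toral derivations}

\begin{defi}
Let $L$ be an intermediate field.
A derivation $\delta\in\Der_kL$ is {\it toral} if $\delta\neq0$ and $\delta^p=\delta$.
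For a closed form $\omega\in\Omega^2_{L/k}$ we set
\[\mathfrak s(\omega)=\{X\in\Der_kL:\Lie_X\omega=0\}=\{X\in\Der_kL:d\iota_X\omega=0\}.\]
This is a finite dimensional Lie algebra over $k$, closed under $p$th powers.
\end{defi}

\begin{lem}\label{engel}
Let $L\neq k$ be an intermediate field and let $\omega\in\Omega^2_{L/k}$ be closed.
Then $\mathfrak s(\omega)$ contains a derivation which is not nilpotent.
\end{lem}

\begin{proof}
Suppose first that $\iota_X\omega=0$ for some $X\neq0$.
Choose $b\in L$ with $X(b)\neq0$ and set $Y=(b/X(b))X$.
Then $\iota_Y\omega=0$, so $Y\in\mathfrak s(\omega)$.
As $Y(b)=b$, the derivation $Y$ is not nilpotent.

Now suppose that $\omega$ is nondegenerate.
For $f\in L$ define $X_f$ by $\iota_{X_f}\omega=df$.
Then $X_f\in\mathfrak s(\omega)$, and $X_f(g)=\iota_{X_f}\iota_{X_g}\omega$ is alternating in $f$ and $g$.
Assume that every element of $\mathfrak s(\omega)$ is nilpotent.
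By Engel's theorem, applied to the quotient of the $k$-vector space $L$ by $k$, there exists $g\in L\setminus k$ such that $X(g)\in k$ for every $X\in\mathfrak s(\omega)$.
Then $X_g(f)=-X_f(g)\in k$ for every $f\in L$.
Since $dg\neq0$, there exists $f$ with $X_g(f)\neq0$.
But then $X_g(fg)=X_g(f)g\notin k$, a contradiction.
\end{proof}

\begin{lem}\label{toral}
Let $L$ and $\omega$ be as in {\rm(\ref{engel})}.
If $F$ is $p$-special, then $\mathfrak s(\omega)$ contains a toral derivation.
\end{lem}

\begin{proof}
By (\ref{engel}) there exists $X\in\mathfrak s(\omega)$ which is not nilpotent.
Let $\mathfrak t_N\subseteq\mathfrak s(\omega)$ be the $k$-span of the derivations $X^{p^i}$ with $i\geq N$.
These spaces are nonzero and form a descending chain, so $\mathfrak t_N=\mathfrak t_{N+1}$ for some $N$.
Let $e_1,\dots,e_s$ be a basis of $\mathfrak t_N$.
Since the elements of $\mathfrak t_N$ commute, $(\sum c_je_j)^p=\sum c_j^pe_j^p$ for $c_j\in k$.
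Hence $e_1^p,\dots,e_s^p$ span $\mathfrak t_{N+1}=\mathfrak t_N$, and we can write $e_j=\sum_ia_{ij}e_i^p$ with an invertible matrix $(a_{ij})$ over $k$.
The element $\sum c_je_j$ equals its $p$th power if and only if
\[\textstyle c_i^p=\sum_ja_{ij}c_j,\qquad i=1,\dots,s.\]
These equations define a $k$-algebra of dimension $p^s$, which is \'etale because the Jacobian matrix $-(a_{ij})$ is invertible.
It is therefore the product of $k$, corresponding to the zero solution, and of separable field extensions of $k$ whose degrees add up to $p^s-1$.
One of these degrees is prime to $p$, so it equals $1$ because $k$ is $p$-special.
This gives a nonzero solution over $k$.
\end{proof}

The following lemma is modelled on the construction of a quaternion factor in \cite[\S4]{mn}.

\begin{lem}\label{factor}
Let $L$ be an intermediate field, let $\omega\in\nu_2(F)\cap\Omega^2_{L/k}$ and let $\delta\in\mathfrak s(\omega)$ be toral.
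Set $L_1=\ker\delta$.
\begin{itemize}
\item[$(i)$] There exists $y\in L^\times$ with $\delta(y)=y$.
We have $L=L_1(y)$ and $[L:L_1]=p$.
\item[$(ii)$] There exist $x\in L_1^\times$ and $\omega'\in\nu_2(F)\cap\Omega^2_{L_1/k}$ such that
\[\omega=\dlog x\wedge\dlog y+\omega'.\]
\end{itemize}
\end{lem}

\begin{proof}
$(i)$ As $\delta^p=\delta$, the space $L$ is the direct sum of the eigenspaces of $\delta$ for eigenvalues in $\mathbb F_p$.
As $\delta\neq0$, some nonzero eigenvalue occurs, and a suitable power of an eigenvector for it is an element $y$ with $\delta(y)=y$.
The eigenspace for the eigenvalue $i$ is then $L_1y^i$.

$(ii)$ Let $b_2,\dots,b_r$ be a $p$-basis of $L_1/k$.
Then $y,b_2,\dots,b_r$ is a $p$-basis of $L/k$; extend it to a $p$-basis of $F$.
The operator $\Lie_\delta$ kills $\dlog y$ and every $\dlog b_j$, $2\leq j\leq r$, so it acts on forms by applying $\delta$ to their coefficients in this basis.
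Since $\Lie_\delta\omega=0$, the coefficients of $\omega$ lie in $L_1$.
Thus
\[\omega=\eta\wedge\dlog y+\omega',\qquad\eta\in\Omega^1_{L_1/k},\quad\omega'\in\Omega^2_{L_1/k}.\]
We have $0=d\omega=d\eta\wedge\dlog y+d\omega'$, and neither $d\eta$ nor $d\omega'$ involves $dy$.
So $\eta$ and $\omega'$ are closed.
By (\ref{cartier}), the equality $C\omega=\omega$ says that $a^{(0)}=a^p$ for every coefficient $a$ of $\omega$.
Up to sign, the coefficients of $\eta$ and $\omega'$ are among these.
Hence $\eta\in\nu_1(F)$ and $\omega'\in\nu_2(F)$.
By (\ref{bgk}) we have $\eta=\dlog x$ for some $x\in F^\times$.
Since $dx$ lies in the $F$-span of $dL_1$, we obtain $x\in L_1$.
\end{proof}

\begin{thm}\label{length}
Let $F$ be a $p$-special field of characteristic $p$ and $p$-rank $n\geq1$, and let $\alpha\in k_2(F)$.
Then there exist a $p$-basis $y_1,\dots,y_n$ of $F$ and nonzero elements $x_i\in F^p(y_{i+1},\dots,y_n)$ such that
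\[\alpha=\{x_1,y_1\}+\cdots+\{x_{n-1},y_{n-1}\}.\]
In particular $\ell(\alpha)\leq n-1$.
\end{thm}

\begin{proof}
Set $L_0=F$ and $\omega_0=\dlog\alpha$.
Applying (\ref{toral}) and (\ref{factor}) repeatedly, we obtain for $i=1,\dots,n-1$ an intermediate field $L_i$ of degree $p^{n-i}$ over $k$, an element $y_i$ with $L_{i-1}=L_i(y_i)$, an element $x_i\in L_i^\times$ and a form $\omega_i\in\nu_2(F)\cap\Omega^2_{L_i/k}$ such that
\[\omega_{i-1}=\dlog x_i\wedge\dlog y_i+\omega_i.\]
We have $L_{n-1}=k(y_n)$ for some $y_n$, so $\Omega^2_{L_{n-1}/k}=0$ and $\omega_{n-1}=0$.
The elements $y_1,\dots,y_n$ form a $p$-basis, and $L_i=k(y_{i+1},\dots,y_n)$.
The result follows from the injectivity in (\ref{bgk}).
\end{proof}

\begin{cor}\label{general}
If $F$ is any field of characteristic $p$ and $p$-rank $n\geq1$, then every $\alpha\in k_2(F)$ takes the form given in {\rm(\ref{length})} over a finite separable extension of degree prime to $p$.
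\end{cor}

\begin{proof}
Apply (\ref{length}) over a $p$-special closure of $F$.
The elements and relations involved are defined over a finite subextension.
\end{proof}

\begin{rem}
In \cite[\S3]{zhao} the symbol length problem is also considered for $\Omega^1_F/Z^1_F$, where $Z^1_F$ is the group of closed forms.
This quotient is identified by $d$ with the group of closed $2$-forms $\omega$ with $C\omega=0$.
For such a form the proof of (\ref{factor}) gives $C\eta=0$ and $C\omega'=0$, so $\eta=da$ with $a\in L_1$.
Hence, for $F$ as in (\ref{length}), every element of $\Omega^1_F/Z^1_F$ is a sum of $n-1$ classes $a\dlog y$.
\end{rem}

\section{Classes of maximal symbol length}

The lower bounds come from valuations.
The approach is in the spirit of Tignol's construction of indecomposable algebras of prime exponent \cite{tignol}.

\begin{defi}
Let $M$ be a field of characteristic $p$ and let $Z$ be a subgroup of $M^\times$.
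Let $\{Z,M^\times\}\subseteq k_2(M)$ be the subgroup generated by the symbols $\{z,a\}$ with $z\in Z$.
For $\alpha\in k_2(M)$ we write $\ell(\alpha;Z)$ for the least symbol length of an element of $\alpha+\{Z,M^\times\}$.
\end{defi}

\begin{lem}\label{val}
Let $M$ be a field of characteristic $p$ with a normalized discrete valuation $v$ and residue field $E$, and denote reduction by a bar.
Let $Z$ be a group of units, let $x$ be a unit with $\bar x\notin\bar ZE^{\times p}$, and let $t\in M^\times$ have value prime to $p$.
Let $\alpha_0=\sum_j\{a_j,a_j'\}$ with units $a_j,a_j'$, and set $\bar\alpha_0=\sum_j\{\bar a_j,\bar a_j'\}\in k_2(E)$.
Then
\[\ell(\{x,t\}+\alpha_0;Z)\geq1+\ell(\bar\alpha_0;Z'),\]
where $Z'\subseteq E^\times$ is generated by $\bar Z$ and $\bar x$.
\end{lem}

\begin{proof}
Let $U^1$ be the group of principal units and consider the $\mathbb F_p$-vector space $V=M^\times/ZM^{\times p}U^1$, written additively.
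The image of the units is $V_0\simeq E^\times/\bar ZE^{\times p}$, and $V=V_0\oplus\mathbb F_pt$.
Let $R$ be the kernel of the surjection
\[\Lambda^2V_0\to k_2(E)/\{\bar Z,E^\times\},\qquad a\wedge a'\mapsto\{a,a'\}.\]
We claim that $\{u,w\}\mapsto u\wedge w$ defines a homomorphism $k_2(M)\to\Lambda^2V/R$.
Suppose that $u+w=1$.
If one of $u$ and $w$ has positive value, then the other is zero in $V$.
If both are units, then $u\wedge w\in R$.
Otherwise $v(u)<0$, and $w=-u(1-u^{-1})$ has the same image in $V$ as $u$.
This proves the claim.
The homomorphism kills $\{Z,M^\times\}$.

Set $s=\ell(\{x,t\}+\alpha_0;Z)$.
By the claim there exists $\beta\in\Lambda^2V$ with $\rk\beta\leq2s$ and $\beta=x\wedge t+\beta_0$, where $\beta_0\in\Lambda^2V_0$ maps to the class of $\bar\alpha_0$.
By hypothesis $x\neq0$ in $V_0$.
Choose a complement $V_1$ of $\mathbb F_px$ in $V_0$ and write $\beta_0=x\wedge g+\beta_1$ with $g\in V_1$ and $\beta_1\in\Lambda^2V_1$.
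Then
\[\beta=x\wedge(t+g)+\beta_1,\qquad V=\mathbb F_px\oplus\mathbb F_p(t+g)\oplus V_1.\]
Hence $\rk\beta=2+\rk\beta_1$, and $\beta_1$ is a sum of at most $s-1$ terms $a\wedge a'$.
It follows that $\bar\alpha_0$ is a sum of at most $s-1$ symbols modulo $\{Z',E^\times\}$.
\end{proof}

\begin{thm}\label{sharp}
Let $p$ be a prime and let $n\geq2$.
There exists a $p$-special field $F$ of characteristic $p$ and $p$-rank $n$ such that, for every $m$ with $1\leq m\leq n/2$, some class in $k_2(F)$ has index $p^m$ and symbol length $n-1$.
\end{thm}

\begin{proof}
Set $F_0=\overline{\mathbb F}_p(b)$ with $b$ an indeterminate, and $F_i=F_{i-1}((t_i))$ for $i=1,\dots,n-1$.
Let $F$ be a $p$-special closure of $F_{n-1}$.
Then $b,t_1,\dots,t_{n-1}$ is a $p$-basis of $F$.
Set $r=n-m$, so that $r\geq m$.
Choose distinct $c_1,\dots,c_r\in\overline{\mathbb F}_p$ and put
\[x_i=b-c_i\quad(1\leq i\leq r),\qquad x_{r+j}=1+t_j\quad(1\leq j\leq m-1).\]
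Note that $x_i\in F_{i-1}$.
Let $\alpha_i=\sum_{h\leq i}\{x_h,t_h\}\in k_2(F_i)$ and $\alpha=(\alpha_{n-1})_F$.
We have
\[\dlog\alpha=db\wedge\sum_{i=1}^r\frac{\dlog t_i}{b-c_i}+\sum_{j=1}^{m-1}\dlog(1+t_j)\wedge\dlog t_{r+j}.\]
The $2m$ one-forms occurring as factors are linearly independent, because $dt_r$ appears only in the second of them.
So $\rk\alpha=2m$, and $\ind\alpha=p^m$ by (\ref{index}).

For $0\leq i\leq n-1$, let $Z_i\subseteq F_i^\times$ be generated by
\[b-c_h\quad(i<h\leq r)\qquad\text{and}\qquad1+t_j\quad(1\leq j\leq m-1,\ j\leq i<r+j).\]
Then $Z_{n-1}=1$.
For $i\geq1$ the group $Z_i$ consists of $t_i$-adic units, and its reduction $\bar Z_i\subseteq F_{i-1}^\times$ generates $Z_{i-1}$ together with $x_i$.
We claim that
\begin{equation}\label{indep}
x_i\notin\bar Z_iF_{i-1}^{\times p}.
\end{equation}
If $i=r+j>r$, then $\bar Z_i$ is generated by the $1+t_{j'}$ with $j<j'\leq m-1$, and (\ref{indep}) holds because $t_1,\dots,t_{m-1}$ are $p$-independent in $F_{i-1}$.
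Let $i\leq r$, and suppose that (\ref{indep}) fails.
Reducing successively modulo $t_{i-1},\dots,t_1$, we find that $b-c_i$ is a product of a $p$th power in $F_0$ and of powers of the $b-c_h$ with $h>i$.
This is impossible, as the order of vanishing at $c_i$ shows.

We now prove by induction on $i$ that $\ell((\alpha_i)_M;Z_i)\geq i$ for every finite extension $M/F_i$ of degree prime to $p$.
There is nothing to prove for $i=0$.
Let $i\geq1$.
Since $F_i$ is complete, the $t_i$-adic valuation extends uniquely to $M$, and both the ramification index and the degree of the residue field $E$ over $F_{i-1}$ are prime to $p$.
Hence $t_i$ has value prime to $p$ in $M$.
Also $E^{\times p}\cap F_{i-1}=F_{i-1}^{\times p}$, so (\ref{indep}) gives $x_i\notin\bar Z_iE^{\times p}$.
By (\ref{val}) and the induction hypothesis,
\[\ell((\alpha_i)_M;Z_i)\geq1+\ell((\alpha_{i-1})_E;Z_{i-1})\geq i.\]

Any expression of $\alpha$ as a sum of symbols already holds over a finite subextension of $F/F_{n-1}$.
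Taking $i=n-1$ we obtain $\ell(\alpha)\geq n-1$, and equality is clear from the definition of $\alpha$.
\end{proof}

\begin{rem}
The case $m=1$ shows that the symbol length in $k_2(F)$ cannot be bounded in terms of the index alone.
The case $p=2$, $n=4$, $m=2$ gives a class of index $4$ which is not a sum of two symbols.
By contrast, a Brauer class of exponent $2$ and index $4$ is always a sum of two quaternion classes, by another theorem of Albert \cite[Ch. XI]{albert}.
\end{rem}

\section{An application to Brauer groups in mixed characteristic}

Let $K$ be a complete discretely valued field of characteristic $0$ with uniformizer $\pi$ and with residue field $F$ of characteristic $p$ and $p$-rank $n\geq1$.
Assume that $K$ contains a primitive $p$th root of unity.
Write $(a,a')\in{}_p\!\Br(K)$ for the class of the symbol algebra of degree $p$, and $\tilde x$ for a lift of $x\in F$.
Let $\br_1(K)$ be the subgroup generated by the classes $(u,a)$ with $u\equiv1\pmod\pi$.
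We need the following two facts.

\begin{prop}\label{filtration}
\begin{itemize}
\item[$(i)$] {\rm(\cite[Thm. 2]{kato}, see \cite[\S2]{ps})}
The assignments $\{x,y\}\mapsto(\tilde x,\tilde y)$ and $\{z\}\mapsto(\pi,\tilde z)$ define an isomorphism $k_2(F)\oplus k_1(F)\to{}_p\!\Br(K)/\br_1(K)$.
\item[$(ii)$] {\rm(\cite[(2.2)]{ps})}
If $u_1,\dots,u_n$ lift a $p$-basis of $F$, then every element of $\br_1(K)$ has the form $(\lambda_1,u_1)+\cdots+(\lambda_n,u_n)+(\pi,\lambda)$ with $\lambda_i,\lambda\in K^\times$.
\end{itemize}
\end{prop}

\begin{cor}\label{brauer}
Every class in ${}_p\!\Br(K)$ becomes a sum of $n+1$ symbols over an unramified extension of degree prime to $p$.
If $F$ is $p$-special, it is such a sum over $K$ itself.
\end{cor}

\begin{proof}
Let $\beta\in{}_p\!\Br(K)$ correspond to $(\alpha,\{z\})$ under (\ref{filtration} $(i)$).
By (\ref{general}), after an unramified extension of degree prime to $p$ we may assume that $\alpha=\sum_{i<n}\{x_i,y_i\}$ for a $p$-basis $y_1,\dots,y_n$ of $F$.
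If $F$ is $p$-special, no extension is needed.
Then
\[\textstyle\beta-\sum_{i<n}(\tilde x_i,\tilde y_i)-(\pi,\tilde z)\in\br_1(K).\]
Applying (\ref{filtration} $(ii)$) with $u_i=\tilde y_i$, we obtain
\[\textstyle\beta=\sum_{i<n}(\lambda_i\tilde x_i,\tilde y_i)+(\lambda_n,\tilde y_n)+(\pi,\lambda\tilde z).\qedhere\]
\end{proof}

\begin{rem}
The number $n+1$ in (\ref{brauer}) cannot be lowered in general, since \cite[\S5]{bh} contains, for every $n\geq1$, a class of exponent $p$ and index $p^{n+1}$ over a complete discretely valued field with residual $p$-rank $n$.
The corollary concerns the number of symbols.
For bounds on the index of Brauer classes in this setting, see \cite{ps}, \cite{bh} and \cite{srimathy}.
\end{rem}

\end{document}
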